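\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
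\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Water waves with arbitrary stable stratification]{Large-amplitude periodic water waves with\\ arbitrary stable stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic traveling waves of the two-dimensional Euler equations on a layer of water with an arbitrary stable density profile and an arbitrary bounded current. The density gradient is only a measure, so smooth stratifications and layered models are covered at once. We prescribe quantities that the motion conserves: the density on each streamline, the area below it, and the circulation along it. We prove that every linear wave faster than the current, of any vertical mode and any multiplicity, generates a noncompact continuum of such waves. Their streamlines are real-analytic and are allowed to overturn. In the absence of surface tension each continuum approaches stagnation or reaches a wave whose surface touches itself. The proof rests on an elliptic system for the flow angle and the pressure, and on a degree argument that uses translation invariance in place of nodal properties.
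\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

The density of sea water varies very unevenly with depth. Much of the variation takes place in thin pycnoclines, which are often idealized as interfaces. Such a fluid carries internal waves of several vertical modes besides the surface wave, and these waves are often large. An existence theory should therefore accept any stable density profile, apply to every mode, and follow the waves until they degenerate in a way that has a physical meaning. For homogeneous irrotational flows this is achieved by the classical theory of Stokes waves \cite{KN78,To78}, and for homogeneous flows with vorticity we refer to \cite{CS04,CSV16,WW24}.

Stratified periodic waves of small amplitude were first constructed by Dubreil-Jacotin \cite{DJ37}. Global continua for fairly smooth densities were obtained by Walsh \cite{Wa09,Wa14} and, allowing for critical layers, in \cite{HM14,Ha21,Ko26}. For rough densities there are the small waves of Turner \cite{Tu81} and of Chen and Walsh \cite{CW16}. Escher, Knopf, Lienstromberg, and Matioc \cite{EKLM}, whose paper is our starting point, found small capillary-gravity waves with a density gradient in $L_r$, $r>1$, under two size conditions on the data. Large periodic waves with one interface are studied in \cite{ASW16} and, very recently, in \cite{FMW1}; for solitary waves and fronts see \cite{AT86,CWW18,Si21,CWW25}. The global theorems for periodic waves typically leave open that the continuum returns to a laminar flow or closes up, and for waves with critical layers closed loops do occur \cite{FMW2}. The usual tool against this is monotonicity between crest and trough. It is not available for higher modes, nor for internal waves beneath a free surface.

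In the periodic theory one usually prescribes the density and the Bernoulli function, or the vorticity, in terms of the stream function. These data are not conserved by the time-dependent Euler equations, so different waves on one branch belong, in general, to different undisturbed oceans. The need to correct for this was noticed in the formal expansions of Thorpe \cite{Th68} and Yih \cite{Yi74}. For homogeneous fluids with an elastic surface, Burton and Toland \cite{BT11} prescribed the distribution of the vorticity instead and found waves by minimization, see also \cite{BB13}.

In this paper we fix the undisturbed ocean, that is, a non-increasing density $\varrho$ and a bounded current $U$, and we look for waves with the same conserved quantities. Our main result, Theorem~\ref{MT1}, states that \emph{every} linear wave faster than the current gives rise to a noncompact continuum of these waves. For gravity waves the continuum can only end in stagnation or in self-contact of the surface, and under a rigid lid only in stagnation. No further regularity, smallness, or nonresonance is assumed, and vertical tangents do not stop the continuation. For the fastest mode of a fluid at rest, Theorem~\ref{MT2} adds the shape of the waves and shows that the ratio of the largest horizontal fluid velocity to the wave speed takes every value in $(0,1)$. To our knowledge, global existence was not known for general monotone densities, and the exclusion of compact continua for all modes is new even for smooth ones.

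Two observations underlie the proof. First, the flow angle and the pressure, which are continuous across interfaces, satisfy an elliptic system containing no derivative of the density. The use of the angle goes back to Levi-Civita, and for homogeneous rotational flows an elliptic equation for it appears in \cite{HN19,GXX}. Second, our constraints leave exactly one laminar flow for each wave speed. Translations then act on the perturbations without nonzero fixed points, and all bifurcation points contribute to an equivariant degree with the same sign. This kind of argument originates in the theory of periodic orbits \cite{Fu67,AY78} and in equivariant degree theory \cite{Da85,Ry96,IV03}. We give a direct proof of what we need.

The paper is organized as follows. Section~\ref{Sec:2} contains the formulation and the two theorems. In Section~\ref{Sec:3} we recast the problem as a fixed point equation for a compact analytic operator. In Section~\ref{Sec:4} we exclude compact continua, derive the a priori estimates, and prove the theorems.

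\section{Mathematical formulation and the main results}\label{Sec:2}

We fix the gravitational acceleration $g>0$, the depth $d>0$, the wavelength $\lambda>0$, and the surface tension coefficient $\sigma\in[0,\infty]$. The value $\sigma=\infty$ stands for a rigid lid at $y=0$. On the undisturbed density and current we assume only that
\begin{equation}\label{data}
\varrho:[-d,0]\to(0,\infty)\ \text{is non-increasing},\qquad U\in L_\infty((-d,0)).
\end{equation}
We set $U^*:=\esssup U$, $\T:=\R/\lambda\mathbb{Z}$, and $\Omega:=\T\times(-d,0)$, and we identify $(x,y)$ with $x+iy$.

In the frame moving with the wave speed $c$, the fluid occupies a domain $\D\subset\T\times\R$ between the bed $y=-d$ and a simple closed curve $\Gamma_0$ that winds once around the cylinder. The relative velocity $\bu=(u-c,v)$, the pressure $P$, and the density $\rho$ satisfy
\begin{equation}\label{Euler}
\left\{
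\begin{aligned}
\dv(\rho\,\bu\otimes\bu)+\nabla P&=-g\rho\, e_y&&\text{in $\D$},\\
\dv(\rho\,\bu)=\dv\bu&=0&&\text{in $\D$},\\
\bu\cdot\mathbf n&=0&&\text{on $\p\D$},\\
P&=-\sigma\kappa&&\text{on $\Gamma_0$},
\end{aligned}
\right.
\end{equation}
in the weak sense. Here $\mathbf n$ is the unit normal and $\kappa$ is the curvature, positive at troughs. For $\sigma=\infty$ the last condition is replaced by $\Gamma_0=\{y=0\}$.

\begin{defn}\label{D:wave}
Let $c>U^*$. A solution to \eqref{Euler} with bounded $\rho,\bu$ and Lipschitz continuous $P$ is called an \emph{isovortical wave} if there is a bi-Lipschitz homeomorphism $Z=X+iY:\ov\Omega\to\ov\D$ with $Z(q,-d)=q-id$ and the following properties.
\begin{itemize}
\item[(a)] It holds that $Z_q=\ell(s)e^{i\theta(q,s)}$ with Lipschitz functions $\ell>0$ and $\theta$. The curves $\Gamma_s:=Z(\T\times\{s\})$ are streamlines, and $\bu\circ Z=-Ve^{i\theta}$ with $\essinf V>0$.
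\item[(b)] For almost every $s\in(-d,0)$,
\begin{equation}\label{Cas}
\rho=\varrho(s)\ \text{on $\Gamma_s$},\qquad \int_{\Gamma_s}y\,dx=\lambda s,\qquad \int_{\Gamma_s}(u\,dx+v\,dy)=\lambda U(s).
\end{equation}
\end{itemize}
\end{defn}

The \emph{laminar flow} $(u,v,\rho)=(U(y),0,\varrho(y))$ is such a wave for every $c>U^*$. In a smooth motion starting from this flow, driven for instance by a pressure on the surface, the material curve that was initially $y=s$ retains its density and the area below it. By Kelvin's theorem it also retains its circulation. These are the three conditions in \eqref{Cas}. For constant $\varrho$ and $U=0$ they describe Stokes' irrotational waves. Convergence of waves will mean convergence of $c$ and uniform convergence of $Z,\theta,P,V$ as functions on $\Omega$.

\medskip
\noindent{\bf Linear waves.} Let $\mathcal H$ be the space of $\xi\in H^1((-d,0))$ with $\xi(-d)=0$ and, if $\sigma=\infty$, also $\xi(0)=0$. The Taylor--Goldstein equation for the vertical displacement $\xi(s)\cos kx$ is associated with the form
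\[
Q_{c,k}(\xi,\phi):=\int_{-d}^0\big[\varrho(c-U)^2(\xi'\phi'+k^2\xi\phi)-g\varrho(\xi\phi)'\big]\,ds-\sigma k^2\xi(0)\phi(0),
\]
the last term being omitted if $\sigma=\infty$. With $k_1:=2\pi/\lambda$, the set of \emph{linear speeds} is
\[
\Sigma:=\{c>U^*\,:\,Q_{c,k}(\xi,\cdot)=0\text{ on $\mathcal H$ for some $k\in k_1\N$, $k>0$, and $0\ne\xi\in\mathcal H$}\}.
\]
It is discrete in $(U^*,\infty)$, cf. Lemma~\ref{L:lin}.

\medskip
\noindent{\bf Global bifurcation.} Our main result reads as follows.

\begin{thm}\label{MT1}
Assume \eqref{data}, and let $\sigma\in[0,\infty]$ and $c_*\in\Sigma$. There is a connected set $\cC$ of isovortical waves, all of whose streamlines are real-analytic, which contains the laminar flow with speed $c_*$. Every laminar member of $\cC$ has its speed in $\Sigma$ and is a limit of nonlaminar members. Moreover, at least one of the following holds.
\begin{itemize}
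\item[(i)] \emph{Stagnation:} $\essinf_\D|(u-c,v)|\to0$ along a sequence in $\cC$.
\item[(ii)] \emph{Self-contact:} $\sigma<\infty$, and a sequence in $\cC$ converges to a solution whose free surface touches itself.
\item[(iii)] $0<\sigma<\infty$, and $c+\|\bu\|_\infty$ is unbounded on $\cC$.
\end{itemize}
\end{thm}

For the fastest mode of a fluid at rest we can say more.

\begin{thm}\label{MT2}
Let $\varrho$ be as in \eqref{data}, $U=0$, and $\sigma\in\{0,\infty\}$. If $\sigma=\infty$, assume that $\varrho$ is not constant on $(-d,0)$. Then $\Sigma$ has a largest element $c_1$. There is a connected set $\cC_1$ of isovortical waves whose only laminar member is the one with speed $c_1$, and which has the following properties.
\begin{itemize}
\item[(i)] The nonlaminar members are symmetric about $x=0$. Apart from the bed and the lid, each of their streamlines has one crest and one trough per period, and its height is strictly monotone in between.
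\item[(ii)] Either $c^{-1}\essinf_\D|\bu|\to0$ along a sequence in $\cC_1$, or $\sigma=0$ and self-contact occurs as in Theorem~\ref{MT1}.
\item[(iii)] For every $\gamma\in(0,1)$ there is a wave in $\cC_1$ with $\esssup_\D u=\gamma c$.
\end{itemize}
\end{thm}

\begin{rem}\label{R:1}
\begin{itemize}
\item[(a)] The density may have infinitely many jumps and a Cantor part, and the velocity may be discontinuous across streamlines. Several harmonics may resonate at $c_*$.
\item[(b)] If $0<\sigma<\infty$, then $\Sigma\neq\emptyset$ for all data \eqref{data}. Indeed, for large $k$ the form $Q_{c,k}$ takes negative values at $c=U^*+1$, and it is positive definite for large $c$. The data prescribed here differ from those in \cite{EKLM}, so Theorem~\ref{MT1} does not concern the particular branch found there.
\item[(c)] Alternative (i) of Theorem~\ref{MT1} includes the possibility that $c\to U^*$, which for $U=0$ means $c\to0$. Theorem~\ref{MT2}\,(ii) shows that for the fastest mode the stagnation is not merely of this kind. We do not prove the same for the other modes. Nor do we construct a limiting wave with a stagnation point, or decide on which continua overturning actually occurs.
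\end{itemize}
\end{rem}

\section{A fixed point setting for the flow angle and the pressure}\label{Sec:3}

We write $\av{F}$ for the mean of $F$ over $q\in\T$, and $\p_q^{-1}F$ for the primitive of $F-\av F$ with zero mean. Further, $\nabla^\perp:=(-\p_2,\p_1)$, in the variables $(q,s)$ as well as in $(x,y)$. Functions on $\D$ and on $\Omega$ are identified by means of $Z$.

\medskip
\noindent{\bf The equations.} The following computation motivates our construction; only its converse will be used. For a smooth wave write
\begin{equation}\label{frame}
Z_q=\ell e^{i\theta},\qquad Z_s=(\alpha+i\beta)e^{i\theta}.
\end{equation}
The area element is $\ell\beta\,dq\,ds$. The derivatives along $\mathbf t:=e^{i\theta}$ and $\mathbf n:=ie^{i\theta}$ are $\p_\tau=\ell^{-1}\p_q$ and $\p_n=\beta^{-1}(\p_s-\alpha\p_\tau)$. The equations \eqref{frame} are compatible if and only if
\begin{equation}\label{comp}
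\alpha_q=\beta\theta_q+\ell',\qquad \beta_q=\ell\theta_s-\alpha\theta_q.
\end{equation}
Incompressibility and the last two conditions in \eqref{Cas} give
\begin{equation}\label{constr}
V\beta=m(s),\qquad \ell\av\beta=1,\qquad \ell\av V=c-U,
\end{equation}
for some function $m$. By Bernoulli's law, $V^2/2+P/\varrho+gY$ depends only on $s$. With $W:=\varrho V^2$, the momentum equations then become the case $\e=0$ of
\begin{equation}\label{CR}
W\p_\tau\theta+\p_nP=-g\varrho\cos\theta+\e\sin\theta,\qquad W\p_n\theta-\p_\tau P=g\varrho\sin\theta.
\end{equation}
The artificial parameter $\e\in\R$ is needed for the degree argument, and it will vanish for nonlaminar solutions. In the variables $(q,s)$ the system \eqref{CR} is equivalent to $A\nabla\theta-\nabla^\perp P=f$, where
\begin{equation}\label{Af}
A:=\frac{W}{\ell\beta}\begin{pmatrix}\alpha^2+\beta^2&-\alpha\ell\\-\alpha\ell&\ell^2\end{pmatrix},\qquad
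f:=\begin{pmatrix}-g\varrho(\beta\cos\theta+\alpha\sin\theta)+\e\beta\sin\theta\\ g\varrho\,\ell\sin\theta\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:Mey}
Given $M\ge1$, there are $r\in(2,4]$ and $C>0$ with the following property. If $A$ is measurable and symmetric with $M^{-1}\le A\le M$, $f\in L_r(\Omega)^2$, and $\gamma\in W^1_r(\Omega)$, then the problem
\begin{equation}\label{LP}
\left\{
\begin{aligned}
&A\nabla\Theta-\nabla^\perp\Pi=f&&\text{in $\Omega$},\\
&\Theta=0&&\text{on $s=-d$},\\
&\Pi=0&&\text{on $s=0$, if $\sigma=0$},\\
&\Theta-\gamma={\rm const},\quad\av\Pi=0&&\text{on $s=0$, if $\sigma>0$},
\end{aligned}
\right.
\end{equation}
has a unique solution in $H^1(\Omega)^2$, and $\|(\Theta,\Pi)\|_{W^1_r}\le C(\|f\|_{r}+\|\gamma\|_{W^1_r})$.
\end{lemma}

\begin{proof}
Subtracting $(1+s/d)\gamma$ from $\Theta$, we may assume that $\gamma=0$. Consider the functions $\phi\in H^1(\Omega)$ that vanish on $s=-d$ and, if $\sigma>0$, are constant on $s=0$. A field $F\in L_2(\Omega)^2$ is orthogonal to all their gradients if and only if $F=\nabla^\perp\Pi$ with $\Pi\in H^1(\Omega)$, where $\Pi$ is constant on $s=0$ if $\sigma=0$. Here $\Pi$ is periodic because testing with functions of $s$ gives $\av{F_2}=0$. Thus \eqref{LP} amounts to $\int(A\nabla\Theta-f)\cdot\nabla\phi=0$ for all such $\phi$, and the Lax--Milgram lemma applies.

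By Meyers' theorem \cite{Me63}, $H^1$-solutions to $\dv(A\nabla\Theta)=\dv f$ satisfy the interior estimate $\|\nabla\Theta\|_r\le C(\|\Theta\|_2+\|f\|_r)$ for some $r>2$ depending only on $M$. Odd reflection across $s=-d$, and even or odd reflection across $s=0$, make this estimate global. The equation then bounds $\nabla\Pi$.
\end{proof}

\noindent{\bf The operator.} Let $\X$ be the Banach space of pairs $w=(\vartheta,p)$ of real functions with $w,w_q\in{\rm C}(\ov\Omega)^2$ and $\av w=0$, normed by $\|w\|:=\|w_q\|_\infty$. These will be the oscillating parts of $\theta$ and $P$. The translations $S_tw:=w(\cdot+t,\cdot)$ act isometrically on $\X$, and they fix only $w=0$.

Let $\zeta=c+i\e\in\C$ and $w\in\X$. If $z:=\av{e^{i\vartheta}}$ has no zero in $[-d,0]$, we set
\[
\ell:=1/|z|,\qquad e^{i\theta}:=\ell\,\ov z\,e^{i\vartheta},\qquad b:=p/\varrho+g\,\p_q^{-1}(\ell\sin\theta),
\]
so that $\av{\ell e^{i\theta}}=1$, and
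\[
\mu:=\essinf_{s}\Big[\frac{c-U}{\ell}-\Big\langle\sqrt{2(\max\nolimits_qb-b)}\Big\rangle\Big].
\]
The number $\mu$ depends continuously on $(c,w)$. Let $\cO_0\subset\C\times\X$ be the open set on which $z$ has no zero and $\mu>0$. On $\cO_0$ there is, by monotonicity, a unique function $e=e(s)>\max_qb$ such that
\[
V:=\sqrt{2(e-b)}\qquad\text{satisfies}\qquad \ell\av V=c-U.
\]
Since $2(\max_qb-b)=V^2-\min_qV^2$, we have
\begin{equation}\label{mu}
\frac{(\essinf V)^2}{2\|V\|_\infty}\le\mu\le\essinf V.
\end{equation}
Finally we set
\[
m:=\frac1{\ell\av{1/V}},\qquad\beta:=\frac mV,\qquad\alpha:=\p_q^{-1}(\beta\vartheta_q),\qquad\gamma:=-\frac{\ell(0)}\sigma\,\p_q^{-1}p(\cdot,0),
\]
where $\gamma:=0$ if $\sigma\in\{0,\infty\}$. Then \eqref{constr} holds. With $A$ and $f$ given by \eqref{Af}, let $(\Theta,\Pi)$ solve \eqref{LP}, and define
\[
T(\zeta,w):=(\Theta-\av\Theta,\,\Pi-\av\Pi).
\]
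Let $\cB_M$ be the set of $(\zeta,w)\in\cO_0$ for which $|\zeta|$, $\|w\|$, $\|\ell\|_\infty$, and $1/\mu$ are at most $M$. It is closed in $\C\times\X$, and each point of $\cO_0$ has a neighborhood of this form.

\begin{lemma}\label{L:T}
The map $T:\cO_0\to\X$ is real-analytic, commutes with translations, and satisfies $T(\zeta,0)=0$. Each set $T(\cB_M)$ is relatively compact.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the Banach algebra of $F\in L_\infty(\Omega)$ with $F_q\in L_\infty(\Omega)$. The functions $\ell,e^{i\theta},b\in\mathbb A$ depend analytically on $w$. So does $e\in L_\infty((-d,0))$ on $(c,w)$, by the implicit function theorem, since the derivative of $\av V$ with respect to $e$ is multiplication by $\av{1/V}$. Hence $A$ and $f$ are analytic with values in $\mathbb A$, and $\gamma$ with values in ${\rm C}^2(\T)$. On $\cB_M$ they are bounded, and $A$ is uniformly elliptic.

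Taking difference quotients in Lemma~\ref{L:Mey}, we see that $(\Theta_q,\Pi_q)$ solves \eqref{LP} with the data $f_q-A_q\nabla\Theta$ and $\gamma_q$. Thus $\Theta,\Pi,\Theta_q,\Pi_q$ are bounded on $\cB_M$ in some $W^1_r(\Omega)$ with $r>2$, which embeds compactly in ${\rm C}(\ov\Omega)$. They depend analytically on the data because inversion of bounded linear operators is analytic. For $w=0$ we get $\Theta=0$ and $\Pi_s=-g\varrho$.
\end{proof}

Let $\cO$ be the open, translation invariant subset of $\cO_0$ on which the curve $q\mapsto\int_0^qe^{i\theta(q',0)}dq'$ is injective on $\R$.

\begin{prop}\label{P:wave}
Let $(\zeta,w)\in\cO_0$ satisfy $T(\zeta,w)=w\ne0$. Then $\e=0$. The functions $\theta:=\Theta$ and $P:=\Pi$ are Lipschitz continuous, not both independent of $q$, and satisfy \eqref{comp} and \eqref{CR}. The equations \eqref{frame} define a locally bi-Lipschitz map $Z$ which is real-analytic in $q$. If $(\zeta,w)\in\cO$, these functions constitute a nonlaminar isovortical wave.
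\end{prop}

\begin{proof}
\emph{Step 1: The streamlines.} Since $\Theta_q=\vartheta_q$ and $\Pi_q=p_q$ are bounded, the equations \eqref{LP} show that $\Theta$ and $\Pi$ are Lipschitz continuous. The second of these equations reads
\[
\frac W\beta(\ell\Theta_s-\alpha\Theta_q)=p_q+g\varrho\ell\sin\theta=\varrho b_q=-\varrho VV_q,
\]
so that $\ell\Theta_s=\beta_q+\alpha\Theta_q$. Let $z_1:=\av{e^{i\Theta}}$, which has modulus $1/\ell$. Integration by parts gives
\[
\ell z_1'=i\av{(\beta_q+\alpha\Theta_q)e^{i\Theta}}=\av{(\beta\Theta_q-\alpha_q)e^{i\Theta}}=\av{\beta\Theta_q}z_1 .
\]
As $z_1(-d)=1$, the function $z_1$ is positive. Therefore $e^{i\Theta}=e^{i\theta}$, which justifies the notation $\theta=\Theta$. Moreover $z_1=1/\ell$ and
\begin{equation}\label{ell}
\ell'=-\av{\beta\theta_q},\qquad\ell(-d)=1.
\end{equation}
This proves \eqref{comp} and \eqref{CR}. Hence \eqref{frame} has a Lipschitz solution with $Z(q,-d)=q-id$ and $Z(q+\lambda,s)=Z(q,s)+\lambda$. The derivative of $\int_{\Gamma_s}y\,dx$ with respect to $s$ is $\lambda\ell\av\beta=\lambda$. With $\rho:=\varrho$ and $\bu:=-Ve^{i\theta}$, all of \eqref{Cas} now follows from \eqref{constr}.

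On $s=0$ we have $P=0$ if $\sigma=0$, and $P=p=-\sigma\p_\tau\theta$ if $0<\sigma<\infty$. If $\sigma=\infty$, then $\theta$ is constant there, so $\Gamma_0=\{y=0\}$. Note also that $\theta\not\equiv0$, since otherwise the second equation in \eqref{CR} would give $w=0$.

\emph{Step 2: The momentum balance.} From $VV_q=-b_q$ and \eqref{CR} we get
\begin{equation}\label{mom}
\varrho V\p_\tau(Ve^{i\theta})=-(\p_\tau P+i\p_nP)e^{i\theta}-ig\varrho+i\e\sin\theta\,e^{i\theta}.
\end{equation}
Multiplying the real part by $\ell\beta$ gives
\[
\varrho m\,\p_q(V\cos\theta)=P_sY_q-P_qY_s-\e\ell\beta\sin^2\theta .
\]
We integrate over $\Omega$ and use the boundary conditions to find
\[
\e\int_\Omega\ell\beta\sin^2\theta\,d(q,s)=\int_\T(P\ell\sin\theta)(q,0)\,dq=0 .
\]
Hence $\e=0$.

\emph{Step 3: Injectivity.} The differential of $Z$ is the product of the rotation by the continuous angle $\theta$ and a bounded upper triangular matrix whose diagonal entries $\ell,\beta$ are bounded away from zero. Averages of the differential over small sets are therefore uniformly invertible. So $Z$ is locally bi-Lipschitz on $\ov\Omega$, and it preserves orientation.

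Let now $(\zeta,w)\in\cO$. For a point that lies on neither boundary curve, the number of preimages equals the degree, which is $\mathbf 1_{\{\text{below }\Gamma_0\}}-\mathbf 1_{\{y<-d\}}$. This is nonnegative, so $\Gamma_0$ does not pass below the bed. It does not touch the bed either: the points just above the bed have a preimage, whereas those above $\Gamma_0$ have none. Since $Z$ is open on $\Omega$, it is a homeomorphism of $\ov\Omega$ onto the closed region $\ov\D$ between the two curves.

For every Lipschitz function $\phi$ we have $\bu\cdot\nabla\phi\,dx\,dy=-m(s)\phi_q\,dq\,ds$. This gives the second and third lines of \eqref{Euler}. It also shows that $\dv(\rho\,\bu\otimes\bu)$ equals the left-hand side of \eqref{mom}, which gives the first line.

\emph{Step 4: Analyticity.} The operator $I-\p_wT(c,w)$ is Fredholm. Let $R$ be a Fej\'er mean in $q$ that is injective on its kernel. The derivative at $w$ of the map $\wt w\mapsto(\wt w-T(c,\wt w),R\wt w)$ then has a bounded left inverse. So the map itself has an analytic left inverse $\Xi$ near $w$. Consequently $S_tw=\Xi(0,RS_tw)$ for small $t$, and the right-hand side is analytic in $t$. Hence $\vartheta$ and $Z$ are real-analytic in $q$.
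\end{proof}

\section{Global bifurcation}\label{Sec:4}

We study the set
\[
\cS:=\{(\zeta,w)\in\cO\,:\,T(\zeta,w)=w\neq0\}\cup(\Sigma\times\{0\}).
\]
We first analyze the linearization and show that $\cS$ has no compact component that meets $\Sigma\times\{0\}$. We then determine how compactness can be lost. The last two paragraphs contain the proofs of the theorems.

\medskip
\noindent{\bf The linearization.} For $\re\zeta>U^*$ let $L(\zeta):=\p_wT(\zeta,0)$. This is a compact operator that commutes with translations. For positive $k\in k_1\N$ it therefore acts complex-linearly on the space $\X_k$ of pairs
\[
(\vartheta,p)=\re\big[(ik\xi,\hat p)e^{ikq}\big],\qquad\xi,\hat p\in{\rm C}([-d,0],\C).
\]
Set $a:=\varrho(c-U)^2$. To first order in $w$ we have $\ell=1$, $\theta=\vartheta$, and $\beta=1+(p+g\varrho\,\p_q^{-1}\vartheta)/a$, while $A=aI$ and $\Theta=0$ at $w=0$. Hence $L(\zeta)$ maps $(\xi,\hat p)$ to the solution $(\wt\xi,\wt p)$ of
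\begin{equation}\label{ODE}
a\wt\xi'-\wt p=g\varrho\xi,\qquad \wt p\,'-k^2a\wt\xi=-\frac{g\varrho}a(\hat p+g\varrho\xi)+i\e k\xi,\qquad\wt\xi(-d)=0,
\end{equation}
with $\wt p(0)=0$ if $\sigma=0$, and $\wt\xi(0)=\hat p(0)/(\sigma k^2)$ if $\sigma>0$. By the Lax--Milgram lemma this problem is uniquely solvable also for complex $a\in L_\infty$ with $\essinf\re a>0$. It defines a compact operator that depends holomorphically on $(a,\e)$. Eliminating $\hat p$, we see that its fixed points correspond to the solutions $\xi\in\mathcal H+i\mathcal H$ of
\begin{equation}\label{TG}
\int_{-d}^0\big[a(\xi'\ov\phi{}'+k^2\xi\ov\phi)+i\e k\,\xi\ov\phi\big]\,ds=g\int_{-d}^0\varrho(\xi\ov\phi)'\,ds+\sigma k^2\xi(0)\ov{\phi(0)}
\end{equation}
for all $\phi\in\mathcal H+i\mathcal H$. Again the last term is omitted if $\sigma=\infty$.

\begin{lemma}\label{L:lin}
The operator $I-L(\zeta)$ is invertible if and only if $\zeta\notin\Sigma$, and $\Sigma$ is discrete. On a sufficiently small disc around any $c_*\in\Sigma$ there is a norm continuous family $L_t(\zeta)$, $t\in[0,1]$, of compact operators commuting with translations, such that
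\begin{itemize}
\item[(a)] $L_0=L$ and $L_t(c_*)=L(c_*)$;
\item[(b)] $I-L_t(\zeta)$ is invertible for $\zeta\ne c_*$;
\item[(c)] $L_1(\zeta)|_{\X_k}$ is holomorphic in $\zeta$ for every $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $I-L(\zeta)$ has finite dimension and is translation invariant, so it is the sum of its intersections with finitely many $\X_k$. For $\phi=\xi$ the right-hand side of \eqref{TG} is real. Hence the kernel is trivial if $\e\neq0$. For $\e=0$, \eqref{TG} is the equation defining $\Sigma$.

On those $\X_k$ that contain a nonzero element of $\ker(I-L(c_*))$ we define $L_t(\zeta)$ by \eqref{ODE}, with $a$ replaced by $\varrho(c+it\e-U)^2$ and $\e$ by $(1-t)\e$. For a fixed point, the imaginary part of \eqref{TG} gives
\[
\e\int_{-d}^0\big[2t\varrho(c-U)(|\xi'|^2+k^2|\xi|^2)+(1-t)k|\xi|^2\big]\,ds=0,
\]
so $\xi=0$ if $\e\ne0$. For $\e=0$ the operator does not depend on $t$. Since $L_1$ is holomorphic, the analytic Fredholm theorem shows that $c_*$ is an isolated singular value of the parameter.

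On the complementary subspace, where these finitely many Fourier modes vanish, $I-L(\zeta)$ is invertible near $c_*$. There we set $L_t(\zeta):=L(c_*+(1-t)(\zeta-c_*))$.
\end{proof}

By Lemma~\ref{L:lin} and the implicit function theorem, $\cS$ is closed in $\cO$. By Lemma~\ref{L:T} it is locally compact.

\medskip
\noindent{\bf No continuum closes up.} The idea is to count zeros of a holomorphic section, all of which have positive index.

\begin{prop}\label{P:noloop}
For each $c_*\in\Sigma$, the component of $\cS$ containing $(c_*,0)$ is not compact.
\end{prop}

\begin{proof}
Assume the contrary. A compact component of a locally compact metric space is contained in a compact open subset; call it $K\subset\cS$. Translation orbits are connected, so $K$ is invariant. For small $\eta>0$, the open $\eta$-neighborhood $N_0$ of $K$ in the norm $\max\{|\zeta|,\|w\|\}$ is invariant, $\ov N_0\subset\cO$, $\ov N_0\cap\cS=K$, and $T(\ov N_0)$ is relatively compact.

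\emph{Step 1: Modification near $w=0$.} The set $K$ contains finitely many points $(c_j,0)$. Let $\Delta$ be a union of open discs around the $c_j$, with disjoint closures and radii less than $\eta$, such that Lemma~\ref{L:lin} applies near $\ov\Delta$. There is $C_0$ with $\|(I-L_t(\zeta))^{-1}\|\le C_0$ on $[0,1]\times\p\Delta$. Choose $\delta\in(0,\eta/3)$ so small that all points of $K$ with $\|w\|\le3\delta$ have $\zeta\in\Delta$, and that
\[
\|T(\zeta,w)-L(\zeta)w\|\le\|w\|/(2C_0)\qquad\text{for $\zeta\in\p\Delta$, $\|w\|\le3\delta$}.
\]
The set $N:=N_0\setminus\{\zeta\notin\Delta,\ \|w\|\le3\delta\}$ is open and invariant, and it contains $K$. On $\ov N$ we define
\[
\wt T(\zeta,w):=\begin{cases}
L_1(\zeta)w,&\|w\|\le\delta,\\
L_{2-\|w\|/\delta}(\zeta)w,&\delta\le\|w\|\le2\delta,\\
L(\zeta)w+(\|w\|/\delta-2)(T(\zeta,w)-L(\zeta)w),&2\delta\le\|w\|\le3\delta,\\
T(\zeta,w),&3\delta\le\|w\|.
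\end{cases}
\]
This map is continuous, compact, and equivariant, and it has no fixed point on $\p N\setminus\{w=0\}$. By compactness, $\|w-\wt T(\zeta,w)\|$ is bounded away from zero on $\p N\cap\{\|w\|\ge\delta\}$.

\emph{Step 2: Reduction to finite dimensions.} Fej\'er means in $q$, composed with piecewise linear interpolation in $s$, are equivariant operators of finite rank that converge strongly to the identity of $\X$. The convergence is uniform on compact sets. We can thus choose one of them, $R$, such that $R\wt T$ has no fixed point on $\p N\setminus\{w=0\}$, and such that $\|RL_1(\zeta)-L_1(\zeta)\|\le1/(4C_0)$ on $\ov\Delta$.

The range $E$ of $R$ can be identified with $\C^n$ in such a way that $e^{it}\in S^1$ acts by $w\mapsto(e^{i\nu_jt}w_j)_j$, with integers $\nu_j\ge1$. The matrix $M(\zeta):=(I-RL_1(\zeta))|_E$ is holomorphic and block diagonal, with one block for each weight. It is invertible on $\p\Delta$.

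We claim that $\det M$ has a zero in $\Delta$. Otherwise $I-RL_1(\zeta)$ is invertible on every $\X_k$ for all $\zeta\in\ov\Delta$. The inverse has norm at most $2C_0$ on $\p\Delta$, and hence on $\Delta$ by the maximum principle. Then $I-L(c_*)$ is injective on every $\X_k$, contrary to $c_*\in\Sigma$.

The block diagonal matrices of corank at least two form an algebraic set of complex codimension at least two. So for almost every block diagonal $B$, the kernel of $M(\zeta)+B$ has dimension at most one for all $\zeta\in\ov\Delta$. We fix such a $B$, so small that $\det(M+B)$ still has a zero in $\Delta$ and that
\[
F(\zeta,w):=w-R\wt T(\zeta,w)+Bw,\qquad(\zeta,w)\in\ov N\cap(\C\times E),
\]
has no zero on $\p N\setminus\{w=0\}$.

\emph{Step 3: Counting zeros.} Define $\varpi:\C^n\to E$ by $\varpi(\omega):=(\omega_j^{\nu_j})_j$. Choose $\delta_1>0$ such that $\|\varpi(\omega)\|\le\delta$ for $|\omega|\le\delta_1$. The circle acts freely on $\C^n\setminus\{0\}$ by scalar multiplication, and
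\[
\mathcal M:=\{(\zeta,\omega)\,:\,(\zeta,\varpi(\omega))\in N,\ |\omega|\ge\delta_1\}/S^1
\]
is an open subset of $\C\times[\delta_1,\infty)\times\C P^{n-1}$. It is an oriented manifold of dimension $2n+1$ with boundary $\Delta\times\C P^{n-1}$.

By equivariance, $F(\zeta,\varpi(\omega))$ is a section over $\mathcal M$ of the sum of the line bundles of degrees $\nu_1,\dots,\nu_n$, which is an oriented bundle of real rank $2n$. Its zero set is compact. After a small perturbation the zero set is a compact oriented one-dimensional manifold. Hence the indices of the zeros on $\p\mathcal M$ add up to zero.

On $\p\mathcal M$, however, the section is $(M(\zeta)+B)\varpi(\omega)$. Its $j$-th component is a homogeneous polynomial of degree $\nu_j$ in $\omega$, so the section is holomorphic. It has at least one zero. It has only finitely many, because $M(\zeta)+B$ is singular for finitely many $\zeta$, and each kernel is a line contained in one block. Isolated zeros of holomorphic sections have positive index. This is a contradiction.
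\end{proof}

\noindent{\bf A priori estimates.} For $\delta>0$ let $\cS_\delta$ be the set of nonlaminar waves in $\cS$ with $V\ge\delta$ and, if $0<\sigma<\infty$, with $c+\|V\|_\infty\le1/\delta$.

\begin{prop}\label{P:apriori}
The closure of $\cS_\delta$ is a compact subset of $\cO_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:T} it suffices to show that $\cS_\delta\subset\cB_M$ for some $M$. Below, $C$ depends only on $\delta$ and the data. Let $\D_s$ be the part of $\D$ below $\Gamma_s$, and recall that $\D$ has area $\lambda d$. In the physical variables \eqref{CR} reads
\begin{equation}\label{phys}
W\nabla\theta-\nabla^\perp P=-g\rho\,e_x.
\end{equation}
For Lipschitz functions $F,G$, with $\Gamma_s$ oriented by increasing $q$, we have
\begin{equation}\label{Green}
\int_{\D_s}\nabla^\perp F\cdot\nabla G=\int_{\Gamma_{-d}}F\,dG-\int_{\Gamma_s}F\,dG.
\end{equation}

\emph{Step 1: The length of the streamlines.} Multiplying \eqref{phys} by $\nabla\theta$, we obtain
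\begin{equation}\label{energy}
\int_\D W|\nabla\theta|^2=-g\int_\D\rho\,\theta_x+\frac1\sigma\int_{\Gamma_0}P^2\,d\tau,
\end{equation}
where the last term is absent if $\sigma\in\{0,\infty\}$. If $0<\sigma<\infty$, this term is bounded. Indeed, in that case $\ell\le(c-U)/\delta\le C$, and $b$ is bounded because $V$ is; so $p$ is bounded, and $P=p$ on $\Gamma_0$. Since $W\ge1/C$, in all cases
\[
\|\nabla\theta\|_{L_2(\D)}\le C .
\]
By \eqref{ell}, $1\le\ell\le1+\lambda^{-1}\|\nabla\theta\|_{L_1(\D)}\le C$. In view of the area of $\D$, the curve $\Gamma_0$ has a point with $y\le0$. Thus $\D\subset\T\times(-d,H-1)$ for a fixed $H$.

\emph{Step 2: The pressure and the velocity.} Let $\Lambda:=1+c-U^*$. We claim that
\begin{equation}\label{VL}
\Lambda/C\le V\le C\Lambda.
\end{equation}
For $0<\sigma<\infty$ this holds by assumption. If $\sigma=0$, we extend $P$ by zero to the cylinder $\T\times(-d,H)$. If $\sigma=\infty$, we work on the cylinder $\D$ and subtract the mean from $P$.

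For $t\ge0$ let $F:=(\pm P-t)_+$ and $A_t:=\{F>0\}$. By \eqref{Green} and the boundary conditions, $\int_\D\nabla^\perp F\cdot\nabla\theta=0$. Multiplying \eqref{phys} by $W^{-1}\nabla^\perp F$ therefore gives
\[
\int W^{-1}|\nabla F|^2\le g^2\int_{A_t}\rho^2W^{-1},\qquad\text{so that}\qquad\int|\nabla F|^2\le C\|V\|_\infty^2|A_t|.
\]
We now use Stampacchia's argument. The case $t=0$ and Poincar\'e's inequality give $\|P\|_2\le C\|V\|_\infty$. Hence $A_t$ fills at most half of the cylinder once $t\ge C\|V\|_\infty$. For these $t$ the Sobolev inequality $\|F\|_2\le C\|\nabla F\|_1$ yields $\int F\le C\|V\|_\infty|A_t|^{3/2}$. Since $\frac{d}{dt}\int F=-|A_t|$, this differential inequality implies
\[
\|P\|_\infty\le C\|V\|_\infty .
\]

By Bernoulli's law and Step 1, the oscillation of $V^2$ on each streamline is at most $C(1+\|V\|_\infty)$. We have $c-U\ge\delta\ell\ge\delta$, so the mean $\av V=(c-U)/\ell$ lies between $\Lambda/C$ and $C\Lambda$. It follows first that $\|V\|_\infty\le C\Lambda$, and then that $V^2\ge\Lambda^2/C-C\Lambda$. Together with $V\ge\delta$ this proves \eqref{VL}. In particular $\beta\ge1/C$.

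\emph{Step 3: The shape of the domain.} There are $h>0$ and a conformal map $\Phi$ of $\Omega_h:=\T\times(-h,0)$ onto $\D$ with $\Phi(\omega+\lambda)=\Phi(\omega)+\lambda$, which takes the bottom to the bed. The boundary of $\D$ is analytic, so $\Phi'$ is smooth and nonzero on $\ov\Omega_h$. As $\Phi'$ has mean one on horizontal circles, $\lambda h\le\int|\Phi'|^2=\lambda d$. On the other hand, Dirichlet's principle applied to the function $s\circ Z^{-1}$ gives
\[
\lambda/h\le d^{-2}\int_\D|\nabla s|^2=d^{-2}\int_\D\beta^{-2}\le C.
\]
Thus $1/C\le h\le d$, and Lemma~\ref{L:Mey} holds on $\Omega_h$ with uniform constants.

Since $\Phi'>0$ on the bottom, $\log\Phi'$ is single-valued. Its mean over horizontal circles is a real constant $\mu_0$. The harmonic function $\psi:=\arg\Phi'$ vanishes on the bottom, has zero mean on the top, and differs there from $\theta\circ\Phi$ by a constant. So $\nabla\psi$ is orthogonal to $\nabla(\theta\circ\Phi-\psi)$, and
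\[
\|\nabla\psi\|_2\le\|\nabla(\theta\circ\Phi)\|_2=\|\nabla\theta\|_{L_2(\D)}\le C.
\]
Hence $\log\Phi'-\mu_0$ is bounded in $H^1(\Omega_h)$. By Trudinger's inequality and its analogue for traces, $e^{-\mu_0}\Phi'$ is bounded in $L_4(\Omega_h)$ and in $L_4(\p\Omega_h)$. Jensen's inequality gives $e^{2\mu_0}\le d/h$, and $\av{\Phi'}=1$ gives $1\le Ce^{\mu_0}$. So $|\mu_0|\le C$.

Pulled back by $\Phi$, the system \eqref{phys} becomes
\[
W\nabla(\theta\circ\Phi)-\nabla^\perp(P\circ\Phi)=g\rho\,\nabla^\perp\im\Phi ,
\]
whose right-hand side is bounded in $L_4$. If $\sigma>0$, the tangential derivative of $\theta\circ\Phi$ on the top is $-\sigma^{-1}P|\Phi'|$, which is bounded in $L_4(\T)$. We divide by $\Lambda^2$ and apply Lemma~\ref{L:Mey}, using \eqref{VL}. For a fixed $r>2$ it follows that
\begin{equation}\label{W1r}
\|\theta\circ\Phi\|_{W^1_r}+\Lambda^{-2}\|\nabla(P\circ\Phi)\|_r\le C.
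\end{equation}
So the boundary values of $\psi$ are bounded in ${\rm C}^{1-2/r}$. The conjugate function is then bounded as well, that is, $1/C\le|\Phi'|\le C$. Consequently the Poincar\'e and Sobolev inequalities, and the gradient estimate of Lemma~\ref{L:Mey}, hold on $\D$ with uniform constants.

\emph{Step 4: The wave speed.} We show that $\Lambda\le C$, which needs proof only for $\sigma\in\{0,\infty\}$. Let $J(s):=\int_{\Gamma_s}\theta\,dy$. By the divergence theorem and $\dv\mathbf n=-\p_\tau\theta$,
\[
|J(s)|=\Big|\int_{\D_s}\dv(\theta\sin\theta\,\mathbf n)\Big|\le3\int_\D|\theta||\nabla\theta|\le C\|\nabla\theta\|_2^2 .
\]
By \eqref{Green} we also have $J(s)=-\int_{\D_s}\theta_x$. Since $\varrho$ is positive and non-increasing and $J(-d)=0$, we infer from \eqref{energy} and \eqref{VL} that
\[
\Lambda^2\|\nabla\theta\|_2^2\le C\int_{-d}^0\varrho J'\,ds\le C\varrho(-d)\max|J|\le C\|\nabla\theta\|_2^2 .
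\]
The wave is nonlaminar, so $\Lambda\le C$.

\emph{Step 5: The curvature.} Let $\kappa:=\p_\tau\theta$ and $\chi:=\p_\tau P$. By the proof of Lemma~\ref{L:T} these functions belong to $H^1\cap L_\infty$, and by \eqref{W1r} they are bounded in $L_r(\D)$. From \eqref{comp} we get, for Lipschitz functions $F$ with $F_q\in H^1(\Omega)$,
\[
\p_\tau\p_nF=\p_n\p_\tau F-\kappa\,\p_\tau F-\p_n\theta\,\p_nF .
\]
Moreover $\p_\tau W=-2(\chi+g\varrho\sin\theta)$, and $|\p_n\theta|+|\p_nP|\le C(1+|\kappa|+|\chi|)$ by \eqref{CR}. Applying $\p_\tau$ to \eqref{CR}, we thus obtain
\[
W\nabla\kappa-\nabla^\perp\chi=f_1\quad\text{in $\D$},\qquad|f_1|\le C(1+\kappa^2+\chi^2).
\]
On the bed $\kappa=0$. On $\Gamma_0$ we have $\chi=0$ if $\sigma=0$, and $\kappa=-P/\sigma$ if $\sigma>0$. In the latter case $P/\sigma$ is bounded in $W^1_r(\D)$ by Step 1 and \eqref{W1r}. Lemma~\ref{L:Mey} now gives
\[
\|(\kappa,\chi)\|_{W^1_r}\le C\big(1+\|(\kappa,\chi)\|_\infty\|(\kappa,\chi)\|_r\big)\le C\big(1+\|(\kappa,\chi)\|_\infty\big).
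\]
As $r>2$, for every $\eta>0$ we have $\|F\|_\infty\le\eta\|F\|_{W^1_r}+C_\eta\|F\|_r$. Therefore $\|(\kappa,\chi)\|_\infty\le C$. Since $w_q=\ell(\kappa,\chi)$, we have bounded $c$, $\|w\|$, and $\ell$, and \eqref{mu} bounds $1/\mu$.
\end{proof}

\noindent{\bf The proof of Theorem~\ref{MT1}.} It remains to combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{MT1}]
Let $\cC$ be the component of $\cS$ containing $(c_*,0)$. By Proposition~\ref{P:wave} it consists of isovortical waves with real-analytic streamlines, and by Proposition~\ref{P:noloop} it is not compact. Since $\cC$ is connected and $\Sigma$ is discrete, each laminar member is a limit of nonlaminar ones.

Assume that (i) and (iii) fail. Then the nonlaminar members lie in some $\cS_\delta$, and the closure of $\cC$ is a compact subset of $\cO_0$ by Proposition~\ref{P:apriori}. As $\cC$ is closed in $\cO$ and not compact, its closure contains a point of $\cO_0\setminus\cO$. This is a fixed point of $T$ whose surface is a limit of simple curves but is not simple. For $\sigma=\infty$ the surface of every fixed point is flat. Hence $\sigma<\infty$, and (ii) holds.
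\end{proof}

\noindent{\bf The fastest mode and the proof of Theorem~\ref{MT2}.} From now on the assumptions of Theorem~\ref{MT2} are in force, and $\e=0$. For $\xi\in\mathcal H$ we have $\int\varrho(\xi^2)'\,ds=\int\xi^2\,d\nu$, where $\nu$ is the nonnegative measure $-\varrho'$ on $(-d,0)$ plus the point mass $\varrho(0-)$ at $0$. Hence
\[
c_1^2:=\max_{0\neq\xi\in\mathcal H}\frac{g\int\xi^2\,d\nu}{\int\varrho(\xi'^2+k_1^2\xi^2)\,ds}
\]
is attained and positive. A maximizer $\xi_0$ is unique up to a factor, by uniqueness for the first order system \eqref{ODE} at a fixed point. The forms $Q_{c_1,k}$ with $k>k_1$ are positive definite, and $c_1=\max\Sigma$.

Let $\X^e$ consist of the $w\in\X$ with $\vartheta$ odd and $p$ even in $q$. The operator $T$ preserves $\X^e$. For the waves in $\cS^e:=\cS\cap(\R\times\X^e)$ we have $Z(-q,s)=-\ov{Z(q,s)}$. In particular, $Z$ maps the two vertical sides of $\Omega_+:=(0,\lambda/2)\times(-d,0)$ into the lines $x=0$ and $x=\lambda/2$. Let $\D_+:=Z(\Omega_+)$, and let $\cC_1$ be the component of $\cS^e$ containing $(c_1,0)$.

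\begin{lemma}\label{L:Rab}
The set $\cC_1$ is noncompact or contains a laminar flow other than $(c_1,0)$.
\end{lemma}

\begin{proof}
We use Rabinowitz' theorem \cite{Ra71}, see \cite[Chapter~II]{Ki12}. It gives the stated alternative provided that the kernel of $I-L(c_1)$ in $\X^e$ is spanned by one vector $w_0$ and that $L'(c_1)w_0$ is not in the range of $I-L(c_1)$. The first condition holds, with $w_0$ corresponding to $\xi_0$.

Suppose that $L'(c_1)w_0=(I-L(c_1))w_1$. We may take $w_1\in\X_{k_1}$. Then $w(c):=w_0+(c-c_1)w_1$ satisfies $L(c)w(c)=w(c)+O(|c-c_1|^2)$. Let $\wt\xi$ be the first component of $L(c)w(c)$; it tends to $\xi_0$ in $\mathcal H$ as $c\to c_1$. By \eqref{ODE}, $Q_{c,k_1}(\wt\xi,\xi_0)=O(|c-c_1|^2)$. But $Q_{c_1,k_1}(\cdot,\xi_0)=0$, so
\[
Q_{c,k_1}(\wt\xi,\xi_0)=(c^2-c_1^2)\int_{-d}^0\varrho(\wt\xi'\xi_0'+k_1^2\wt\xi\xi_0)\,ds,
\]
which is a contradiction.
\end{proof}

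Let $\mathcal H_+$ consist of the functions in $H^1(\Omega_+)$ that vanish on the vertical sides, on $s=-d$, and, if $\sigma=\infty$, on $s=0$. To each wave in $\cS^e$ we associate the symmetric form
\[
\cQ(\phi,\psi):=\int_{\D_+}\big[W\big(\nabla\phi\cdot\nabla\psi-|\nabla\theta|^2\phi\psi\big)-g\rho\,(\phi\psi)_y\big],\qquad\phi,\psi\in\mathcal H_+ .
\]

\begin{lemma}\label{L:nodal}
On $\cC_1$ the form $\cQ$ is nonnegative. The only laminar member of $\cC_1$ is $(c_1,0)$. For all other members $\sin\theta$ has no zero in $\Omega_+$, nor on $(0,\lambda/2)\times\{0\}$ if $\sigma=0$.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal H_+$ we have
\begin{equation}\label{weak}
\int_{\D_+}W\nabla\theta\cdot\nabla\phi=-g\int_{\D_+}\rho\,\phi_x,\qquad\int_{\D_+}\rho\big[(\phi\cos\theta)_x+(\phi\sin\theta)_y\big]=0 .
\end{equation}
The first identity follows from \eqref{phys} and \eqref{Green}. The second holds because $\ell\beta\dv(\phi\,\mathbf t)=\p_q(\beta\phi)$. Using the first with $\phi\cos\theta$ in place of $\phi$, we obtain $\cQ(\sin\theta,\cdot)=0$. So zero is an eigenvalue of $\cQ$ for every nonlaminar wave in $\cS^e$. At a laminar point, expansion in sine series reduces $\cQ$ to the forms $Q_{c,k}$. Zero is then an eigenvalue too, and it is the lowest one precisely if $c=c_1$.

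In the variables $(q,s)$ the coefficients of $\cQ$ are bounded, and by \eqref{CR} they depend continuously on $(c,w)\in\cS^e$ in $L_\infty$. So the eigenvalues $\Lambda_1\le\Lambda_2\le\dots$ of $\cQ$ relative to $L_2(\Omega_+)$ are continuous on $\cS^e$. If $\phi$ is an eigenfunction for $\Lambda_1$, then so is $|\phi|$. By Harnack's inequality for equations in divergence form with bounded measurable coefficients \cite[Theorem~8.20]{GT01}, $\phi$ has no zero in $\Omega_+$. If $\sigma=0$, even reflection shows that it has none on the open top side either. In particular $\Lambda_1<\Lambda_2$.

Since zero is always an eigenvalue, $\{\Lambda_1=0\}=\{\Lambda_2>0\}$. This set is open and closed in $\cS^e$, so it contains $\cC_1$. All assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
Since $Y_q=\ell\sin\theta$, assertion (i) follows from Lemma~\ref{L:nodal}. By Lemmas~\ref{L:Rab} and~\ref{L:nodal}, $\cC_1$ is not compact.

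To prove (ii), assume that $V\ge\delta c$ on $\cC_1$ for some $\delta>0$. We show that $c$ is then bounded away from zero. From \eqref{constr} and the Cauchy--Schwarz inequality we get $1\le\ell\le1/\delta$ and $\delta^2c\le m\le c$. Therefore
\begin{equation}\label{kin}
\int_\D V^2=\lambda c\int_{-d}^0m\,ds\le\lambda dc^2,\qquad\int_\D|\nabla s|^2=\int_\D\frac{V^2}{m^2}\le\frac{\lambda d}{\delta^4}.
\end{equation}
Let $F\in\mathcal H_+$ be Lipschitz continuous. Expanding the square and using \eqref{weak}, we find
\begin{align*}
\cQ(F\cos\theta,F\cos\theta)&=\int_{\D_+}\big[W\cos^2\theta\,|\nabla F|^2-W\nabla\theta\cdot\nabla(F^2\sin\theta\cos\theta)-g\rho(F^2\cos^2\theta)_y\big]\\
&=\int_{\D_+}\big[W\cos^2\theta\,|\nabla F|^2-g\rho\,(F^2)_y\big].
\end{align*}
Since $\cQ\ge0$, \eqref{kin} gives
\begin{equation}\label{lower}
g\int_{\D_+}\rho\,(F^2)_y\le\varrho(-d)\lambda d\,c^2\,\|\nabla F\|_\infty^2 .
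\end{equation}

If $\sigma=0$, take $F:=(y+d)\sin k_1x$. The set $\D_+$ has area $\lambda d/2$ and lies below the line $y=\lambda/\delta$. So $\|\nabla F\|_\infty$ is bounded above, and the left-hand side of \eqref{lower} is bounded below by a positive constant, uniformly on $\cC_1$.

If $\sigma=\infty$, then $\D_+=(0,\lambda/2)\times(-d,0)$, and we take $F:=\min\{1,(y+d)/h,-y/h\}\sin k_1x$. The function $s\circ Z^{-1}$ equals $-d$ on the bed and $0$ on the lid. By \eqref{kin}, its oscillation on vertical segments of length $h$ adjoining these walls is $O(h^{1/2})$ in $L_2(dx)$. Hence, as $h\to0$, the left-hand side of \eqref{lower} tends to
\[
\frac{g\lambda}4\big(\varrho(-d+)-\varrho(0-)\big)>0,
\]
uniformly on $\cC_1$, and we fix a small $h$.

In both cases \eqref{lower} bounds $c$ from below. Thus $V$ is bounded away from zero on $\cC_1$. As in the proof of Theorem~\ref{MT1}, it follows that $\sigma=0$ and that self-contact occurs. This proves (ii).

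Finally, the function
\[
c^{-1}\esssup u=1-c^{-1}\essinf(V\cos\theta)
\]
is continuous on the connected set $\cC_1$ and vanishes at $(c_1,0)$. In the first case of (ii) its supremum is at least one. The same is true in the second case, because $\cos\theta<0$ somewhere on a surface that touches itself. This proves (iii).
\end{proof}

\end{document}
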